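\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[a4paper]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\act}{\mathfrak a}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\bw}{\mathbf w}
\newcommand{\Aug}{\mathcal{A}ug}
\newcommand{\Rep}{\mathcal{R}ep}
\newcommand{\Fuk}{\mathcal{F}uk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\newtheorem{teo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{$A_\infty$-categories of Lagrangian cobordisms and a fibre product formula}
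\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We assemble Legout's operations on the Floer complexes of transverse exact Lagrangian cobordisms into $A_\infty$-categories $\Fuk_\pm(\La^+,\La^-)$, with cohomologically full and faithful functors to the augmentation categories of $\La^+$, as she conjectured. We then compute the $A_\infty$-structure. For a cobordism $\Sigma$ from $\La^-$ to $\La^+$, the part of $\Aug_+(\La^+)$ reached through $\Sigma$ is the homotopy fibre product of $\Aug_+(\La^-)$ with the cochains of $\Sigma$ over the cochains of $\La^-$. This extends the multiplicative Ekholm--Seidel isomorphism from fillings to all cobordisms. Both results hold in every dimension. They also hold with augmentations replaced by representations of arbitrary rank, which exist whenever the Chekanov--Eliashberg algebra of $\La^-$ is not acyclic.
\end{abstract}
\maketitle

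\section{Introduction}
\subsection{Background}
Let $(P,\theta)$ be a Liouville manifold of dimension $2n$. We equip $Y=P\times\R$ with the contact form $\alpha=dz+\theta$, and $\R\times Y$ with the symplectic form $\omega=d(e^t\alpha)$. Legendrian submanifolds of $Y$ will be closed and chord generic, and may be disconnected.

\begin{defi}
An \emph{exact Lagrangian cobordism} from $\La^-$ to $\La^+$ is an embedded Lagrangian $\Sigma\subset\R\times Y$ which, for some $T$, equals $\R\times\La^\pm$ where $\pm t\geq T$ and is compact where $|t|\leq T$, and on which $e^t\alpha$ has a primitive that is constant on each of these two ends.
\end{defi}

We work over $\Z_2$. Gradings lie in a cyclic group, possibly trivial, in which $2c_1(P)$ and the Maslov classes vanish. A cobordism induces a morphism $\Phi_\Sigma\colon\Ac(\La^+)\to\Ac(\La^-)$ of Chekanov--Eliashberg algebras \cite{EHK}. The augmentations of $\Ac(\La)$ are the objects of a non-unital $A_\infty$-category $\Aug_-(\La)$ \cite{BC}. They are also the objects of a unital one, $\Aug_+(\La)$, defined in \cite{NRSSZ} for links in $\R^3$ and by Liu \cite{Liu} in general.

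To two transverse cobordisms with augmented negative ends, Chantraine, Dimitroglou Rizell, Ghiggini and Golovko \cite{CDGG} associate a Floer complex $CF_{-\infty}$ and a quasi-isomorphism $\Fc^1$ to the complex of mixed chords of the positive ends. Legout \cite{Le1} constructed $A_\infty$-operations $\mfm_k$ on these complexes and extended $\Fc^1$ to maps $\Fc^k$ satisfying the $A_\infty$-functor equations. Her work leaves two problems open. First, the operations exist only for pairwise transverse cobordisms. She conjectured that there are $A_\infty$-categories $\Fuk_\pm(\La^+,\La^-)$ of cobordisms with fixed ends, with cohomologically full and faithful functors to $\Aug_\pm(\La^+)$. Second, the product is identified only when $\La^-=\emptyset$, where it is the cup product of $H^*(\Sigma,\La^+)$.

The closest results that we know of are the following. In \cite{Le2}, Legout built an $A_\infty$-category of cobordisms from different complexes, of Rabinowitz type, which are all acyclic when $Y=\R^{2n+1}$. For fillings, Ekholm and Lekili \cite{EL} identified the full $A_\infty$-structure. When $\La^-\neq\emptyset$, there are additive long exact sequences \cite{CDGG}, and for knots in $\R^3$ Pan \cite{Pan} proved that a cobordism induces a functor $\Aug_+(\La^-)\to\Aug_+(\La^+)$ which is cohomologically faithful and injective on isomorphism classes. Finally, Li \cite{Li} proved a fibre product theorem for microlocal sheaves, for Legendrians in the boundary of a Weinstein manifold. He states the existence of a corresponding functor for augmentation categories as an expectation. The form of Theorem \ref{thm2} below is modelled on his theorem.

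\subsection{Results}
A \emph{representation} of $\La$ is a graded vector space $V$, of any dimension, with a unital graded algebra map $\rho\colon\Ac(\La)\to\End(V)$ such that $\rho\circ\partial=0$. Augmentations are the case $V=\Z_2$. A non-zero representation exists if and only if $\Ac(\La)$ is not acyclic, because the homology of $\Ac(\La)$ embeds in its quotient by the ideal generated by the boundaries \cite{DR2}. We will define $A_\infty$-categories $\Rep_\pm(\La)$ of representations, in which the augmentations span $\Aug_\pm(\La)$. Our first result proves Legout's conjecture in this generality.

\begin{teo}\label{thm1}
Let $\Sc$ be a countable family of exact Lagrangian cobordisms from $\La^-$ to $\La^+$, put in general position by small Hamiltonian isotopies fixing the ends. There are $A_\infty$-categories $\Fuk_\pm(\La^+,\La^-)$, whose objects are the pairs $(\Sigma,\rho)$ with $\Sigma\in\Sc$ and $\rho$ a representation of $\La^-$, and $A_\infty$-functors
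\[
\Fc_\pm\colon\Fuk_\pm(\La^+,\La^-)\to\Rep_\pm(\La^+),\qquad(\Sigma,\rho)\mapsto\rho\circ\Phi_\Sigma,
\]
with the following properties.
\begin{enumerate}
\item For every finite sequence of objects, repetitions allowed, there are pairwise transverse small push-offs of the cobordisms such that, along all subsequences, the morphism complexes, the compositions and the components of $\Fc_\pm$ are exactly the complexes $CF_{-\infty}$ and the maps $\mfm_k$, $\Fc^k$ of \cite{Le1}.
\item The functors $\Fc_\pm$ are cohomologically full and faithful.
\item $\Fuk_+(\La^+,\La^-)$, $\Rep_+(\La^+)$ and $\Fc_+$ are cohomologically unital.
\end{enumerate}
\end{teo}

For the sign $-$, the conjecture adjoins units formally. Assertion (2) persists when this is done object by object, after labelling the objects of the target by the pairs $(\Sigma,\rho)$.

Our main result computes these structures. We write $\Fuk_+(\Sigma)$ for the category of Theorem \ref{thm1} when $\Sc=\{\Sigma\}$. Let $\Phi_\Sigma^*\Rep_\pm(\La^+)$ be the category whose objects are the representations of $\La^-$, and whose morphisms from $\rho$ to $\rho'$ are those from $\rho\circ\Phi_\Sigma$ to $\rho'\circ\Phi_\Sigma$. For an $A_\infty$-algebra $B$, let $\underline B$ be the category with the same objects and with morphism spaces $B\otimes\Hom(V,V')$. Singular cochains are denoted by $C^*$.

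\begin{teo}\label{thm2}
Let $\Sigma$ be an exact Lagrangian cobordism from $\La^-$ to $\La^+$, with $\Ac(\La^-)$ not acyclic. For suitable push-offs, there are finite-dimensional $A_\infty$-algebras $M$, $M^\pm$ and a strictly commutative diagram of $A_\infty$-functors
\[
\begin{CD}
\Rep_+(\La^-) @<{\pi}<< \Fuk_+(\Sigma) @>{\Fc_+}>{\simeq}> \Phi_\Sigma^*\Rep_+(\La^+)\\
@VVV @VVV @VVV\\
\underline{M^-} @<<< \underline{M} @>>> \underline{M^+}
\end{CD}
\]
such that:
\begin{enumerate}
\item the left square is cartesian, its arrows are strict and surjective on morphisms, and $\pi$ is cohomologically unital;
\item the bottom row comes from a diagram of $A_\infty$-algebras which is connected by quasi-isomorphisms of diagrams to the restriction maps $C^*(\La^-)\leftarrow C^*(\Sigma)\to C^*(\La^+)$.
\end{enumerate}
Consequently,
\begin{align}
\Phi_\Sigma^*\Rep_+(\La^+)&\simeq\Rep_+(\La^-)\times^h_{\underline{C^*(\La^-)}}\underline{C^*(\Sigma)},\label{plus}\\
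\Phi_\Sigma^*\Rep_-(\La^+)&\simeq\Rep_+(\La^-)\times^h_{\underline{C^*(\La^-)}}\underline{C^*(\Sigma,\La^+)}.\label{minus}
\end{align}
\end{teo}

The homotopy fibre products are taken among $A_\infty$-categories with a fixed set of objects \cite{LH}. The left column and the equivalence $M^-\simeq C^*(\La^-)$ can be chosen once for any countable family of cobordisms starting at $\La^-$. Thus \eqref{plus} depends on $\Sigma$ only through the homotopy type of the pair $(\Sigma,\La^-)$. For $\La^-=\emptyset$, formula \eqref{minus} reduces to the Ekholm--Seidel isomorphism in the multiplicative form of \cite{Le1,EL}.

\begin{coro}\label{cor}
In the situation of Theorem \ref{thm2}, in any dimension:
\begin{enumerate}
\item If $\rho\circ\Phi_\Sigma$ and $\rho'\circ\Phi_\Sigma$ are isomorphic in $\Rep_+(\La^+)$, then $\rho$ and $\rho'$ are isomorphic in $\Rep_+(\La^-)$. In particular, $\Aug_+(\La^+)$ has at least as many isomorphism classes as $\Aug_+(\La^-)$.
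\item The functor $\pi$ is a quasi-equivalence if and only if $H^*(\Sigma,\La^-)=0$. In that case $\Rep_+(\La^-)$ is quasi-equivalent to a full subcategory of $\Rep_+(\La^+)$.
\item If $\Sigma$ retracts onto $\La^-$, there is a cohomologically faithful functor $\Rep_+(\La^-)\to\Rep_+(\La^+)$ sending $\rho$ to $\rho\circ\Phi_\Sigma$.
\end{enumerate}
\end{coro}

A connected cobordism between two knots retracts onto its negative end, so these statements are higher-dimensional forms of those of Pan.

The proofs rest on two ideas. The first replaces the localisation proposed in \cite{Le1}. Over $\Z_2$, the operation attached to a tuple of parallel copies can take only finitely many values. By Ramsey's theorem there are arbitrarily large sets of copies on which it does not depend on the tuple. This supplies the consistency that \cite{NRSSZ} obtains in $\R^3$ by explicit formulas. The second idea is that the operations counting discs of small energy are local with respect to a good cover of $\Sigma$. A \v Cech argument then identifies $M$, and no disc with more than three punctures has to be counted.

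We do not treat other characteristics, nor non-constant local systems on $\Sigma$. The sheaf-theoretic result of \cite{Li} allows both.

\vspace{2mm}
Section \ref{sec:floer} recalls the results of \cite{CDGG,Le1} that we use. Section \ref{sec:copies} describes the parallel copies and Section \ref{sec:cat} defines the categories. Discs of small energy are studied in Section \ref{sec:thin}. The proofs are completed in Section \ref{sec:proof}, and Section \ref{sec:ex} gives two examples.

\section{Floer theory for Lagrangian cobordisms}\label{sec:floer}
\subsection{The operations}
An $\omega$-compatible almost complex structure is \emph{cylindrical} if it is invariant under translation in $t$, preserves $\ker\alpha$ and sends $\partial_t$ to $\partial_z$. Let $\Sigma_0,\dots,\Sigma_k$ be pairwise transverse cobordisms, and let $(V_i,\rho_i)$ be representations of their negative ends. As in \cite{Le1}, we use regular, consistent, domain dependent almost complex structures which are cylindrical on the ends.

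A \emph{generator} of the pair $(\Sigma_0,\Sigma_1)$ is a point of $\Sigma_0\cap\Sigma_1$ or a Reeb chord from $\La_1^-$ to $\La_0^-$. The space $CF_{-\infty}(\Sigma_0,\Sigma_1)$ is the sum of the spaces $a\otimes\Hom(V_0,V_1)$ over the generators $a$.

All operations count rigid holomorphic discs whose boundary punctures are, in cyclic order, $a_0,\bw_0,a_1,\bw_1,\dots,a_k,\bw_k$. Here $a_0$ is the \emph{output} and $a_1,\dots,a_k$ are the \emph{inputs}. The boundary after $a_i$ lies on the $i$-th Lagrangian, and $\bw_i$ is a word of negative punctures at pure chords. Chord inputs are negative punctures unless stated otherwise. Composing linear maps from left to right, such a disc contributes
\begin{equation}\label{coeff}
(a_1\otimes\varphi_1,\dots,a_k\otimes\varphi_k)\longmapsto a_0\otimes\rho_0(\bw_0)\varphi_1\rho_1(\bw_1)\cdots\varphi_k\rho_k(\bw_k).
\end{equation}
The operations are the following.
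\begin{itemize}
\item $\mu^k$ counts discs on cylinders $\R\times\La_i$, modulo translation, whose output is a positive puncture at a chord from $\La_k$ to $\La_0$.
\item $\Fc^k$ counts discs on the $\Sigma_i$ whose output is a positive puncture at a chord from $\La_k^+$ to $\La_0^+$.
\item $\mfm_k=m_k^0+m_k^-$, where $m_k^0$ counts discs on the $\Sigma_i$ with output in $\Sigma_0\cap\Sigma_k$, and
\[
m_k^-=\sum_{i_1+\dots+i_j=k}\mathfrak b^{(j)}\big(\mathfrak f^{(i_1)}\otimes\dots\otimes\mathfrak f^{(i_j)}\big).
\]
The map $\mathfrak f^{(1)}$ is the identity on chords. In all other cases, $\mathfrak f^{(i)}$ counts discs on the cobordisms whose output is a \emph{negative} puncture at a mixed chord. The map $\mathfrak b^{(j)}$ counts discs on the negative cylinders which take such chords as positive punctures. On chord generators it equals $\mu^j$.
\end{itemize}
The \emph{table} of an operation is the collection of its coefficients in $\Z_2$, indexed by the $a_i$ and the $\bw_i$. It does not depend on the representations.

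\begin{teo}[{\cite[Theorems 3 and 4]{Le1}, \cite{CDGG}}]\label{known}
The maps $\mfm_k$ satisfy the $A_\infty$-equations. The maps $\Fc^k$ satisfy the $A_\infty$-functor equations, with target the maps $\mu^k$ of the positive ends for the representations $\rho_i\circ\Phi_{\Sigma_i}$. The cone of $\Fc^1$, which is the Cthulhu complex, is acyclic.
\end{teo}

\begin{rem}
The equations are stated in \cite{Le1} for $V_i=\Z_2$. Their proof cancels broken discs having the same punctures in the same cyclic order, and uses only that an augmentation is multiplicative and kills boundaries. It therefore applies unchanged with the weights \eqref{coeff}. Acyclicity is proved in \cite{CDGG} for augmentations, graded or not, into a unital ring of characteristic $2$ which need not be commutative. Our complex is a direct summand of the one for the ring $\End(V_0\otimes V_1)$.
\end{rem}

\subsection{Action and energy}
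Let $\sigma_i$ be the primitive of $e^t\alpha$ on $\Sigma_i$ vanishing on the negative end, and let $\mathfrak c_i$ be its value on the positive end. Suppose that all data are cylindrical for $|t|\geq T$, and write $\ell$ for the length of a chord. The \emph{action} $\act$ of $x\in\Sigma_i\cap\Sigma_j$, for $i<j$, is $\sigma_j(x)-\sigma_i(x)$. The action of a chord of the negative ends is $e^{-T}\ell$, and that of a chord from $\La_j^+$ to $\La_i^+$ is $e^T\ell+\mathfrak c_j-\mathfrak c_i$.

Let $\chi(t)$ be the continuous function equal to $e^t$ on $[-T,T]$ and locally constant outside. The form $d(\chi\alpha)$ is non-negative on complex lines, and for a disc $u$ counted by $m_k^0$ or $\Fc^k$,
\begin{equation}\label{energy}
0\leq\int u^*d(\chi\alpha)=\act(a_0)-\sum_{i\geq1}\act(a_i)-\sum_{i\geq0}\act(\bw_i).
\end{equation}
For $\mathfrak f^{(k)}$, the same holds with $-\act(a_0)$ in place of $\act(a_0)$. For $\mu^k$, it holds with $d\alpha$ and $\ell$ in place of $d(\chi\alpha)$ and $\act$.

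\subsection{Small perturbations}\label{stab}
Let $J$ be regular for $\Sigma$ and its ends. Suppose that $\Sigma_0,\dots,\Sigma_k$ and the almost complex structures are sufficiently $C^\infty$-close to $\Sigma$ and $J$, and cylindrical outside a fixed interval. Then $\Ac(\La_i^\pm)=\Ac(\La^\pm)$ and $\Phi_{\Sigma_i}=\Phi_\Sigma$.

Let $\La$ be either end. Each chord $c$ of $\La$ gives a chord $\hat c$ from $\La_j$ to $\La_i$, called \emph{long}. The other mixed chords are \emph{short}. An entry of the table of $\mu^k$ involving no short chord equals the corresponding coefficient of the differential of $\Ac(\La)$. These standard facts follow from compactness \cite{BEHWZ} and the implicit function theorem; see \cite[Theorem 3.6]{EES}, \cite[Theorem 3.2]{BC} and \cite{CDGG}.

We define $\Rep_-(\La)$ by these entries, with morphism spaces $\bigoplus_c\hat c\otimes\Hom(V,V')$. On augmentations this is the definition of $\Aug_-(\La)$. Compare \cite{NC} for non-commutative coefficients.

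\section{Parallel copies}\label{sec:copies}
\subsection{Walls}
Let $H$ be a function on a Riemannian manifold $X$. A regular level set $\{r=0\}$ is a \emph{wall} for $H$ if $\langle\nabla H,\nabla r\rangle>0$ along it. Its \emph{inside} is $\{r<0\}$. Hypersurfaces $\{r_a=0\}$ are \emph{in general position} if, at each point, the functions $r_a$ which vanish there have independent differentials.

\begin{lem}\label{walls}
Consider finitely many hypersurfaces $\{r_a=0\}$ in general position. Suppose that $H$ satisfies the wall inequalities outside the interior of a compact set $K$. Then a $C^0$-small change of $H$ in $K$ makes all these hypersurfaces walls.
\end{lem}

\begin{proof}
Let $X_I$ be the set where exactly the functions $r_a$ with $a\in I$ vanish. We treat these sets in order of decreasing $|I|$. The inequalities are open conditions, so when we reach $X_I$ they hold outside a compact subset of $X_I\cap\operatorname{int}K$.

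Choose $\beta\geq0$ equal to $1$ on this subset and supported near it, in $K$ and away from the hypersurfaces not indexed by $I$. On the support of $\beta$, solve $\sum_{a\in I}c_a\langle\nabla r_a,\nabla r_b\rangle=1$ for $b\in I$. Add $C\beta\sum_{a\in I}c_a\psi(r_a)$ to $H$, where $C$ is large, $\psi(s)=s$ near $0$, and $\psi$ is $C^0$-small compared with $1/C$. Along $X_I$, this increases each $\langle\nabla H,\nabla r_b\rangle$ by $C\beta$. It does not change $H$ near the sets already treated.
\end{proof}

\subsection{Copies of a Legendrian}\label{legcopies}
Fix a regular cylindrical $J$ for $\La$, and give $\La$ the metric $g_\La=d\alpha(\cdot,J\cdot)$. Identify a neighbourhood of $\La$ with a neighbourhood of the zero section of $(J^1\La,dz-p\,dq)$, preserving the contact forms, so that $J(T\La)$ is spanned by the $p$-directions.

We call \emph{wells} the endpoints of the Reeb chords, together with one further point on each component of $\La$. Cover $\La$ by finitely many small convex balls whose boundaries are in general position and miss the wells. For each well $x$, add to the cover a ball $B_x$ centred at $x$ whose closure meets no other boundary. There is a Morse function $f>0$ on $\La$ such that:
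\begin{itemize}
\item the boundaries of all the balls are walls for $f$;
\item each well $x$ is the only critical point in $B_x$;
\item $f$ attains its minimum exactly at the wells.
\end{itemize}
Indeed, Lemma \ref{walls} and a small perturbation give the first property. Next make $f$ constant near each well $x$. Add a large multiple of a radial function on $B_x$ which has a non-degenerate minimum at $x$ and increases strictly until it reaches $0$, just before $\partial B_x$. Adjust the multiples so that the values at the wells agree, and add a constant.

Given $N$ and $\delta>0$, put $\delta_i=(N+1-i)\delta$ for $1\leq i\leq N$. The \emph{model copies} of $\La$ are $\La_i=j^1(\delta_if)$. For $i<j$, the short chords from $\La_j$ to $\La_i$ correspond to the critical points $x$ of $f$, and we denote them by the same letters. We have
\begin{equation}\label{lengths}
\ell(x)=(\delta_i-\delta_j)f(x),\qquad\ell(\hat c)=\ell(c)+(\delta_i-\delta_j)\min f.
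\end{equation}
In the grading for which $\mu^2$ has degree $0$, the degree of $x$ is its Morse index.

These copies serve for the sign $+$. For the sign $-$ we use $\delta_i=i\delta$ instead, so that there is no short chord from $\La_j$ to $\La_i$ when $i<j$.

\subsection{Copies of a cobordism}\label{cobcopies}
Let $\Sigma$ be a cobordism, and let $J$ be a regular structure extending those chosen for $\La^\pm$. Let $f^\pm$ be the functions just constructed. Choose $t_0<t_1$ such that $\Sigma$ and $J$ are cylindrical for $t\leq t_0+3$ and for $t\geq t_1-3$. The regions $t\leq t_0$ and $t\geq t_1$ are the \emph{collars}.

We first extend the covers of $\La^\pm$ to $\Sigma$, using an auxiliary metric equal to $dt^2+g_{\La^\pm}$ on the cylindrical parts. To the ball of $\La^-$ with centre $q_a$ and radius $R_a$ we associate the set
\[
U_a=\{(t,q)\,:\,d(q,q_a)^2+\psi_a(t)<R_a^2\}.
\]
Here $\psi_a$ is convex, vanishes for $t\leq t_0+1$, and exceeds $R_a^2$ at $t_0+2$. We do the same at the positive end, and cover the rest of $\Sigma$ by small convex balls away from the collars. For generic choices, the boundaries are in general position.

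All these sets are geodesically convex, so each non-empty intersection $U_I=\bigcap_{a\in I}U_a$ is contractible. In the collars, $U_I$ is the cylinder over a set $U_I^\pm\subset\La^\pm$ which is empty or contractible.

From now on $\Sigma$ carries the metric $g=\omega(\cdot,J\cdot)$, which equals $e^t(dt^2+g_{\La^\pm})$ on the collars. Define
\[
H=e^tf^--\int_{-\infty}^te^s\kappa(s)\,ds\quad(t\leq t_0),\qquad H=e^tf^++\int_t^{\infty}e^s\kappa(s)\,ds\quad(t\geq t_1).
\]
The function $\kappa$ vanishes outside $[t_0-\epsilon,t_1+\epsilon]$. It satisfies $\kappa'>0$ on $(t_0-\epsilon,t_0]$ and $\kappa'<0$ on $[t_1,t_1+\epsilon)$, as well as $\kappa(t_0)>\max f^-$ and $\kappa(t_1)>\max f^+$. We take $\epsilon$ so small that $H>0$. In both collars,
\[
\partial_tH=e^t(f^\pm-\kappa).
\]
Hence the collars contain exactly one critical point $\bar x$ of $H$ over each critical point $x$ of $f^\pm$, and it is non-degenerate.

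By Lemma \ref{walls}, $H$ extends to a positive Morse function on $\Sigma$ for which every $\partial U_a$ is a wall. The levels $t=t_0$ and $t=t_1$ are also walls, with insides
\[
W_0=\Sigma\cap\{t>t_0\},\qquad W_1=\Sigma\cap\{t>t_1\}.
\]
From now on, a \emph{wall} of $\Sigma$ is one of these finitely many hypersurfaces.

Identify a neighbourhood of $\Sigma$ symplectically with a neighbourhood of the zero section of $(T^*\Sigma,d\bq\wedge d\bp)$. We arrange that $J(T\Sigma)$ is tangent to the fibres and that $\bp=e^t(z\,dt+p\,dq)$ over the collars. The \emph{model copy} $\Sigma_i$ is the graph of $\delta_i\,dH$. In the collars it is given by
\begin{equation}\label{collar}
p=\delta_i\,df^\pm,\qquad z=\delta_i(f^\pm-\kappa(t)),
\end{equation}
so its ends are $\La_i^\pm$. The points of $\Sigma_i\cap\Sigma_j$ are the critical points $x$ of $H$. The form $e^t\alpha+\bp\,d\bq$ has a primitive $K$ equal to $e^tz$ on the negative collar, and $\sigma_i=K-\delta_iH$. Therefore
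\begin{equation}\label{positive}
\act(x)=(\delta_i-\delta_j)H(x)>0\qquad(i<j).
\end{equation}
Push-offs of this kind were used for surfaces in \cite{Pan}, and the collars imitate the wrapping of \cite{CDGG}.

\subsection{Copies of a family}\label{family}
Let $\Sc=\{\Sigma^1,\Sigma^2,\dots\}$. Inductively choose $T_b>T_{b-1}+1$ such that $\Sigma^b$ is cylindrical for $|t|\geq T_b-1$. Move $\Sigma^b$ by the Hamiltonian diffeomorphism $z\mapsto z+\nu_b(t)$. Here $\nu_b$ vanishes for $|t|\geq T_b$, is a small positive constant for $|t|\leq T_b-1$, and has non-zero derivative in between. Then perturb $\Sigma^b$ in $|t|<T_b-1$ to make it transverse there to $\Sigma^1,\dots,\Sigma^{b-1}$. This is the general position in Theorem \ref{thm1}. It is not needed when $\Sc$ has one element.

Let $\Sigma^b_i$ be the graph of $\delta_i\,dH^b$, where $H^b$ is a Morse function and $\Sigma_i^b$ is the $\nu_b$-translate of $\R\times\La_i^\pm$ for $|t|\geq T_b-1$. Let $a<b$ and $i\neq j$. For small $\delta$, the intersection $\Sigma^a_i\cap\Sigma^b_j$ is transverse, and consists of:
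\begin{itemize}
\item one point near each point of $\Sigma^a\cap\Sigma^b\cap\{|t|<T_b-1\}$;
\item one point for each short chord from $\La^\pm_j$ to $\La^\pm_i$, at the level in the corresponding end where $\nu_b(t)$ equals the length of that chord.
\end{itemize}
Thus, for either sign and any $a,b$, the generators of $(\Sigma^a_i,\Sigma^b_j)$ with $i<j$ form a graded set which does not depend on $i$, $j$, $N$ or $\delta$.

\subsection{Blocks}\label{blocks}
We carry out these constructions simultaneously for countably many Legendrians and cobordisms, including the trivial cylinders. The \emph{$N$-th block} concerns only the first $N$ of them, and is chosen in two steps.

First we choose $\delta=\delta(N)$, with $N\delta(N)\to0$. Then we perturb generically, as follows. The functions $\delta_if$ and $\delta_iH$ are perturbed away from the walls, keeping the ends cylindrical. The structures $J$ are perturbed to regular consistent data. All cobordisms with a given end use the same data on that end. For tuples involving different members of $\Sc$, we take any regular consistent data which are cylindrical outside an interval depending only on those members.

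For fixed $N$, the statements of Sections \ref{stab} and \ref{sec:thin} hold when $\delta$ is small enough and the perturbation is small enough in terms of $\delta$. These are finitely many conditions on each block, and we impose all of them.

\section{Definition of the categories}\label{sec:cat}
\subsection{A consequence of Ramsey's theorem}
\begin{lem}\label{ramsey}
Let $S$ be a countable set. For each $s\in S$, let $X_s$ be a finite set and let $k(s)\geq0$. Suppose that for each $s$ and all large $N$ we are given a map $c^s_N$ from the $(k(s)+1)$-element subsets of $\{1,\dots,N\}$ to $X_s$. Then there are elements $c^s\in X_s$ with the following property. For every finite $S'\subset S$ and every $m$, there are arbitrarily large $N$ and sets $I\subset\{1,\dots,N\}$ with $m$ elements, on whose subsets $c_N^s$ is constantly equal to $c^s$ for all $s\in S'$.
\end{lem}

\begin{proof}
Enumerate $S$. By the finite Ramsey theorem, for each $m$ there are $N_m\geq m$ and an $m$-element set $I_m$ on whose subsets the first $m$ maps $c^s_{N_m}$ are constant. Each $X_s$ is finite, so along a diagonal subsequence each of these constants is eventually independent of $m$.
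\end{proof}

\subsection{Proof of Theorem \ref{thm1}, parts (1) and (2)}
An element $s\in S$ will consist of a sign and one of the operations $\mu^k$, $\mfm_k$, $\Fc^k$, together with the Legendrian or the sequence of $k+1$ cobordisms to which it applies. Let $c^s_N(i_0<\dots<i_k)$ be the table of this operation for the copies numbered $i_0,\dots,i_k$ in the $N$-th block.

For fixed $s$, the generators are independent of all indices, and their actions are bounded uniformly in $N$. The actions of pure chords are bounded below by a positive constant. By positivity of energy, the words in the table have bounded length. So the tables lie in a finite set $X_s$.

Lemma \ref{ramsey} now provides one table $c^s$ for each $s$. With the weights \eqref{coeff}, these tables define $\Rep_+(\La)$, $\Fuk_\pm(\La^+,\La^-)$ and $\Fc_\pm$. The copies of Section \ref{cobcopies} define $\Fuk_+(\Sigma)$ in the same way. By Section \ref{stab}, the tables of $\mu^k$ for the sign $-$ are those of $\Rep_-(\La)$.

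Any finitely many of the tables are realised simultaneously on an arbitrarily large set of actual copies. This is part (1). Each $A_\infty$-equation and each functor equation involves finitely many tables, and so does the statement that $\Fc^1$ is a quasi-isomorphism. They all follow from Theorem \ref{known} and the $A_\infty$-equations for the $\mu^k$. This proves part (2).\qed

\subsection{Comparison with $\Aug_+$}
Let $\Bc$ be an $A_\infty$-category whose objects are the augmentations of $\La$. Let $\Bc^{(m)}$ have objects $(\ep,i)$ with $1\leq i\leq m$. The morphisms from $(\ep,i)$ to $(\ep',j)$ are $\Bc(\ep,\ep')$ if $i<j$, and zero otherwise. An $m$-copy $j^1f_1,\dots,j^1f_m$ of $\La$, with $f_1>\dots>f_m$ small and generic, also defines such a directed category, through the maps $\mu^k$.

\begin{prop}\label{compare}
Suppose that $\Bc$ has finite-dimensional morphism spaces. Suppose that for every $m$ there is a quasi-isomorphism, equal to the identity on objects, from the directed category of a small $m$-copy to $\Bc^{(m)}$. Then $\Bc$ is quasi-isomorphic to the full subcategory $\Bc_0\subset\Rep_+(\La)$ of augmentations.
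\end{prop}

\begin{proof}
We can realise $\Bc_0^{(m)}$ by copies $j^1f_1',\dots,j^1f_m'$ in a block so far out that $f_i'-f_j'<f_i-f_j$ for $i<j$. Let $\beta(t)$ increase from $0$ to $1$ on $[0,1]$, and put $G_i=e^t((1-\beta)f_i'+\beta f_i)$. The graphs of the $dG_i$ are cobordisms from $j^1f_i'$ to $j^1f_i$. They are disjoint because $\partial_t(G_i-G_j)>0$ for $i<j$. They are close to $\R\times\La$, so they induce the identity on $\Ac(\La)$.

Theorem \ref{known} therefore gives a quasi-isomorphism $\Bc_0^{(m)}\to\Bc^{(m)}$ for every $m$. Its components of order $k$ attach to each $i_0<\dots<i_k$ an element of a finite set independent of $m$. Lemma \ref{ramsey} turns these components into an $A_\infty$-functor $\Bc_0\to\Bc$ whose linear part is a quasi-isomorphism.
\end{proof}

Up to the convention for ordering copies, the category of \cite{NRSSZ} satisfies the hypothesis by definition. So does a minimal model of the category of \cite{Liu}, since localising at the continuation elements preserves the cohomology of the directed morphism complexes. Thus $\Bc_0\simeq\Aug_+(\La)$.

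\section{Thin discs}\label{sec:thin}
Fix $N$, and consider the copies of Sections \ref{legcopies} and \ref{cobcopies} for the sign $+$. They are cylindrical for $|t|\geq T$, with $T$ independent of $N$. Constants $C$ may depend on $N$ but not on $\delta$. Distances are measured in a metric invariant under translation in $t$.

Intersection points and short chords are called \emph{thin}. A short chord $x$ is \emph{inside} a wall if the cylinder over $x$ is inside it far out in the relevant end. A disc counted by $m_k^0$, $\Fc^k$ or $\mu^k$ is \emph{thin} if its output is thin. By \eqref{energy} and \eqref{positive}, a thin disc has energy at most $C\delta$, has only thin inputs, and has no pure punctures.

\subsection{Locality}
The next lemma is an approximate version of the barrier argument for Liouville sectors \cite{GPS}.

\begin{lem}\label{local}
There is $\eta>0$ such that the following holds for small $\delta$. Let $J'$ be a domain dependent compatible structure which is $\eta$-close to $J$ in the $C^0$ sense and is cylindrical for $|t|\geq T$. Let $u$ be a thin $J'$-holomorphic disc of any index. Then $u$ stays within distance $C\sqrt\delta$ of $\Sigma$. If the output of $u$ is inside a wall, then so are all its inputs.

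The same holds for thin discs on the cylinders $\R\times\La_i$, with $J'$ cylindrical everywhere.
\end{lem}

\begin{proof}
The energy bounds the $\omega$-area of $u$ in $|t|\leq T$ and its $d\alpha$-area in the ends. By Stokes' theorem, the integral of $\alpha$ over $u^{-1}(\{t=\tau\})$ is at most $C\delta$ for every regular value $\tau$ in the ends. Hence $u$ has area at most $C\delta$ in every slab $\tau\leq t\leq\tau+1$. Its boundary is within $C\delta$ of $\Sigma$, so the monotonicity lemma gives the first assertion. The isoperimetric proof of that lemma uses only a pointwise taming inequality, and so allows domain dependence.

Let $\{r=0\}$ be a wall. Choose a function $h$ on $\Sigma$ which is a non-decreasing function of $r$ in a narrow band around the wall, and which elsewhere equals $0$ inside and $1$ outside. In the band, $dH(\nabla r)>0$ and the copies are the model copies. Over the band put
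\[
y(\bq,\bp)=\frac{\bp(\nabla r)}{dH(\nabla r)},\qquad\Omega=dh\wedge dy=-d(y\,dh),
\]
and extend $y\,dh$ by zero. For $v,v'\in T\Sigma$ and $\zeta=v+Jv'$, we compute along $\Sigma$ that
\[
\Omega(\zeta,J\zeta)=\frac{h'(r)}{dH(\nabla r)}\big(dr(v)^2+dr(v')^2\big)\geq0.
\]
So along $u$, for $|t|\leq T$, we have $\Omega(\zeta,J'\zeta)\geq-C(\eta+\sqrt\delta)\,\omega(\zeta,J'\zeta)$.

In the ends, $h$ and $y$ are functions of $(q,p)$ only. Both $\Omega$ and $d\alpha$ then have the $J'$-invariant plane $\langle\partial_t,\partial_z\rangle$ in their kernels, and the same inequality holds with $d\alpha$ in place of $\omega$. Altogether,
\[
\int u^*\Omega\geq-C(\eta+\sqrt\delta)\,\delta.
\]

On the other hand, $y=\delta_i$ on the $i$-th copy. If $u$ has boundary on the copies $i_0<\dots<i_k$, Stokes' theorem gives
\[
\int u^*\Omega=(\delta_{i_0}-\delta_{i_k})h(a_0)-\sum_{l=1}^k(\delta_{i_{l-1}}-\delta_{i_l})h(a_l).
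\]
If $h(a_0)=0$ and some $h(a_l)=1$, this is at most $-\delta$. That is impossible for small $\eta$ and $\delta$. For discs on cylinders, use the estimates for the ends everywhere.
\end{proof}

\subsection{Vertical discs}
\begin{lem}\label{vertical}
Let $x$ and $x'$ be critical points of the function $f$ of the relevant Legendrian.
\begin{enumerate}
\item[(a)] On $\La^-$, suppose $f(x')\leq f(x)$. The coefficient of $\bar x'$ in $\mfm_1(x)$ is $1$ if $x'=x$, and $0$ otherwise.
\item[(b)] On $\La^+$, suppose $f(x')\leq f(x)$. The coefficient of $x'$ in $\Fc^1(\bar x)$ is $1$ if $x'=x$, and $0$ otherwise.
\item[(c)] If $x$ is a well, the coefficient of $x$ in $\mu^2(x,x)$ is $1$.
\item[(d)] Let $c$ and $c'$ be chords of the same length. The coefficient of $\hat c'$ in $\mu^2(x,\hat c)$ is $1$ if $c'=c$ and $c$ ends at $x$, and $0$ otherwise. The coefficient of $\hat c'$ in $\mu^2(\hat c,x)$ is $1$ if $c'=c$ and $c$ starts at $x$, and $0$ otherwise.
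\end{enumerate}
\end{lem}

\begin{proof}
Number the copies involved $0,1,2$. We first use the model copies and the unperturbed $J$.

In (a) and (b), we measure energy with $d(\chi\alpha)$, where now $\chi=e^t$ on $[t_0,t_1]$ and $\chi$ is constant on each collar. By \eqref{collar}, $\alpha$ restricts to $-\delta_i\,d\kappa$ on $\Sigma_i$ in the collars, so $\chi\alpha$ is exact on $\Sigma_i$. By Stokes' theorem, the energy is $(\delta_0-\delta_1)(f(x')-f(x))$ multiplied by $e^{t_0}$ in (a), and by $e^{t_1}$ in (b). In (c), the $d\alpha$-area is zero. In (d), by \eqref{lengths}, it is a positive multiple of $\min f-f(x)$.

In each case the energy is at most zero. So every disc or building with these asymptotics has zero energy. It therefore lies in a collar or a cylinder, and has constant projection to $P$. This forces the coincidences stated in the lemma. Suppose that they hold. We then have a problem in the $(t,z)$-plane, where the asymptotics determine the degree of the map over each point.

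In (a) and (b), the boundary lies on the curves $z=\delta_i(f(x)-\kappa(t))$. The only solution is the Riemann map onto the region between them, from their crossing to the end of the collar. In (c) and (d), the boundary lies on three parallel lines. Up to translation, the only solution is the Riemann map onto the strip between the outer lines, slit along half of the middle one. The same count of degrees shows that a building has no other non-trivial component.

These solutions are regular. The linearised operator is triangular, and its diagonal terms are the operator of the planar problem, which is onto, and a normal operator $\xi\mapsto\partial_s\xi+J\partial_\tau\xi$. Here $\xi$ takes values in a fixed tangent space of $P$, with constant, pairwise transverse Lagrangian boundary conditions. A decaying solution $\xi$ has zero symplectic area by Stokes' theorem, so it vanishes. The normal operator has index zero: this is immediate for strips, and for triangles it holds because wells have degree zero. It is therefore bijective.

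Compactness and the implicit function theorem show that the counts persist under the small perturbation of Section \ref{blocks}.
\end{proof}

\subsection{Strips between intersection points}
By \eqref{energy} and \eqref{positive}, there are no discs of the type counted by the maps $\mathfrak f^{(k)}$. So the intersection points span a complex $CF(\Sigma_i,\Sigma_j)$, whose differential $m_1^0$ counts thin strips.

\begin{lem}\label{morse}
The complex $CF(\Sigma_i,\Sigma_j)$ is isomorphic to the Morse cochain complex of $H$ for a metric close to $g$. For every wall, the isomorphism preserves the subcomplex spanned by the points outside the wall.
\end{lem}

\begin{proof}
This is Floer's argument \cite{Fl}. We check that it is compatible with the ends and the walls.

\emph{Step 1. For $J'$ as in Lemma \ref{local}, a strip $u$ between intersection points stays in $-T-2\leq t\leq T$.} Let $\tau$ be a regular value of $t\circ u$ with $|\tau|\geq T$. Since $J'$ is cylindrical there, $\alpha$ is non-positive on $u^{-1}(\{t=\tau\})$, oriented as the boundary of $u^{-1}(\{t\geq\tau\})$. For $\tau>T$, the latter set thus has non-positive area, so it is empty.

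Now take $\tau\in[-T-1,-T]$, where the primitives vanish. Consider the component of $u^{-1}(\{t\geq\tau\})$ containing the input $a_1$. If it did not contain the output, its area would be at most $-\act(a_1)<0$. So it contains both punctures, and no component of $u^{-1}(\{t<\tau\})$ meets both boundary lines of the strip. Monotonicity, with boundary on a single copy, shows that such a component reaching $t=\tau-1$ has area bounded below independently of $\delta$. This is impossible for small $\delta$.

\emph{Step 2. A special structure.} Choose a metric $g'$ close to $g$, equal to $g$ for $|t|\geq T$, such that $(H,g')$ is Morse--Smale and the walls remain walls. Choose a compatible $J''$ close to $J$, equal to $J$ for $|t|\geq T$, which sends $T\Sigma$ to the fibres and induces $g'$.

The two copies are the graphs of $dG_i$ and $dG_j$. Write $G_i-G_j=\lambda H'$, where $\lambda=\delta_i-\delta_j$ and $H'$ is so close to $H$ that it has the same Morse complex. For $\tau\in[0,1]$, let $J_\tau$ be the push-forward of $J''$ under fibre translation by $d((1-\tau)G_i+\tau G_j)$. In the ends, this translation preserves $\alpha$ and $t$, so $J_\tau$ is cylindrical there. It is defined only near $\Sigma$, which suffices by Lemma \ref{local}.

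Undoing the translation turns a $J_\tau$-holomorphic strip into a strip $v(s,\tau)=(\bq,\bp)$ with $\bp=0$ on the boundary. In terms of $g'$ and its Levi-Civita connection,
\[
\nabla_\tau\bp=\partial_s\bq+\lambda\nabla H'+E_1,\qquad\nabla_s\bp=-\partial_\tau\bq+E_2,\qquad|E_1|+|E_2|\leq C|\bp|\,(|dv|+\lambda).
\]
Pair these equations with $\nabla_\tau\bp$ and $\nabla_s\bp$ respectively, add them, and integrate. The terms containing $\partial_s\bq$ and $\partial_\tau\bq$ give $\int v^*\omega=0$. Integrate the term containing $\nabla H'$ by parts in $\tau$, and use the second equation to bound $\partial_\tau\bq$. With the Poincar\'e inequality $\|\bp\|_{L^2}\leq\|\nabla_\tau\bp\|_{L^2}$, we obtain
\[
\|\nabla\bp\|_{L^2}^2\leq C(\lambda+\sup|dv|)\,\|\nabla\bp\|_{L^2}^2.
\]
The energy is at most $C\delta$, so $\sup|dv|\to0$ as $\delta\to0$, by the mean value inequality. Thus $\bp=0$, and $v$ is a gradient line of $-\lambda H'$. Conversely, every such line is a solution.

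The same estimate for the linearised equation identifies its kernel with that of the linearised gradient equation. The Fredholm indices agree, so the strips are regular. Hence the complex for $J_\tau$ is the Morse complex.

\emph{Step 3. Continuation.} Join the structure of the block to $J_\tau$ by a generic $s$-dependent family satisfying the hypothesis of Lemma \ref{local}. By Step 1, the strips stay in a compact set, so they define a continuation chain map. Constant strips are regular, by the argument used for the normal operator in Lemma \ref{vertical}. Non-constant strips strictly increase the action. The continuation map is therefore triangular with diagonal entries $1$. By Lemma \ref{local}, it preserves the stated subcomplexes.
\end{proof}

\section{The fibre product formula}\label{sec:proof}
Any finitely many tables of $\Fuk_+(\Sigma)$, $\Rep_+(\La^\pm)$ and $\Fc_+$ occur in some block. So the conclusions of Section \ref{sec:thin} about the operations hold in these categories.

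\subsection{The cartesian square}\label{square}
There are no discs of type $\mathfrak f$. Hence $m_k^-$ equals $\mu^k$ when all inputs are chords, and vanishes otherwise. So the intersection points span an $A_\infty$-ideal $\mathcal I$ of $\Fuk_+(\Sigma)$, with quotient $\Rep_+(\La^-)$. Let $\pi$ be the projection.

A thin disc has only thin inputs, so the long chords span another ideal $\mathcal L$. A thin disc also has no pure punctures, so the quotient by $\mathcal L$ is $\underline M$, where $M$ is an $A_\infty$-algebra with basis the thin generators. In the same way, the quotient of $\Rep_+(\La^\pm)$ by its long chords is $\underline{M^\pm}$. The functors $\pi$ and $\Fc_+$ induce $A_\infty$-morphisms
\[
M^-\xleftarrow{\ \pi\ }M\xrightarrow{\ \Fc\ }M^+.
\]
Thin discs lie in the cotangent neighbourhoods, so this diagram is $\Z$-graded by Morse indices.

We have now obtained the diagram of Theorem \ref{thm2}. Its left square consists of $\Fuk_+(\Sigma)$ and its quotients by $\mathcal I$, $\mathcal L$ and $\mathcal I+\mathcal L$. It is cartesian because $\mathcal I\cap\mathcal L=0$.

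\subsection{Identification with singular cochains}
Let $U$ be an intersection of insides of walls. By Lemma \ref{local}, the generators not in $U$ span an ideal of $M$. Let $M(U)$ be the quotient, and define $M^\pm(U^\pm)$ likewise. By the same lemma, $\pi$ and $\Fc$ descend to $A_\infty$-morphisms $M(U_I)\to M^\pm(U_I^\pm)$, which commute strictly with the projections for $I\subset I'$.

\begin{prop}\label{contract}
If $U_I$ is non-empty, the cohomology ring of $M(U_I)$ is $\Z_2$, in degree $0$. The same holds for $M^\pm(U_I^\pm)$ if $U_I^\pm$ is non-empty. All the projections and all the maps $\pi$, $\Fc$ between these non-zero algebras are quasi-isomorphisms.
\end{prop}

\begin{proof}
Let $U=U_I$. The kernel of $M(U)\to M(U\cap W_0)$ is spanned by the short chords $x$ in $U^-$ and the corresponding points $\bar x$. It is the cone of the component of $\mfm_1$ from the former to the latter. By Lemma \ref{vertical}(a), this component is triangular with diagonal entries $1$. So the kernel is acyclic.

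By Lemma \ref{morse}, $M(U\cap W_0)$ is the Morse complex of $H$ on $U\cap W_0$. The gradient points outwards along the whole boundary of this set and at its positive end. Hence
\[
H^*M(U)=H^*(U\cap W_0)=\Z_2,
\]
and the projections induce the restriction maps. In particular, they are quasi-isomorphisms. For the same reason, so is $M(U)\to M(U\cap W_1)$ when $U^+\neq\emptyset$.

Suppose $U^-\neq\emptyset$. The kernel of $\pi\colon M(U)\to M^-(U^-)$ is the Morse complex of $H$ on $U$, where the gradient enters through the negative end. Its cohomology is $H^*(U,U^-)=0$. So $\pi$ is a quasi-isomorphism.

Suppose $U^+\neq\emptyset$. Lemma \ref{local}, for the wall $t=t_1$, shows that $\Fc^1\colon M(U)\to M^+(U^+)$ factors through $M(U\cap W_1)$. This quotient is spanned by the points $\bar x$ with $x\in U^+$. It maps isomorphically to $M^+(U^+)$ by Lemma \ref{vertical}(b). So $\Fc$ is a quasi-isomorphism.

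It remains to see that the product on these one-dimensional cohomologies is non-zero. For a well $x$, we have $M^\pm(B_x)=\Z_2x$, with $x\cdot x=x$ by Lemma \ref{vertical}(c). Every component of $\Sigma$ has an end, since a closed exact Lagrangian cannot be displaceable \cite{Gr}, and each end contains a well. The nerve of the cover of a component is connected. The multiplicative isomorphisms found above therefore carry the non-zero product to every $U_I$ and $U_I^\pm$.
\end{proof}

We now prove part (2) of Theorem \ref{thm2}. This is an acyclic models argument, in the spirit of Mandell's characterisation of cochain algebras \cite{Ma}.

The cobar construction of the bar construction is a functor $\Omega B$ from $A_\infty$-algebras and $A_\infty$-morphisms to non-unital dg algebras. It comes with a natural $A_\infty$-quasi-isomorphism $A\to\Omega BA$ \cite{LH}. Put $D_I=\Omega BM(U_I)$ and $D_I^\pm=\Omega BM^\pm(U_I^\pm)$. These form a strictly commutative diagram of dg algebras. Order the cover and set
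\[
\check C(D)=\bigoplus_{a_0<\dots<a_l}D_{\{a_0,\dots,a_l\}}[-l].
\]
This is a dg algebra for the total differential and the cup product. The construction is functorial in the diagram, and preserves quasi-isomorphisms because the cover is finite.

The projections define a map of dg algebras $\Omega BM\to\check C(D)$, which we claim is a quasi-isomorphism. By naturality, it suffices to show that the sequence
\[
0\to M\to\bigoplus_aM(U_a)\to\bigoplus_{a<b}M(U_a\cap U_b)\to\cdots
\]
is exact. As a sequence of vector spaces, it is a direct sum over the generators $x$. The summand of $x$ is the augmented cochain complex of the simplex on the non-empty set $\{a:x\in U_a\}$, which is exact. The same applies to $M^\pm$.

Let $\tau_{\leq0}D_I$ be the dg subalgebra spanned by the elements of negative degree and the cocycles of degree $0$. By Proposition \ref{contract}, the natural algebra maps
\[
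D_I\longleftarrow\tau_{\leq0}D_I\longrightarrow H^0(D_I)
\]
are quasi-isomorphisms, and likewise for $D_I^\pm$. The diagram of the rings $H^0$ has value $\Z_2$ on non-empty sets and $0$ on empty ones, and every map between two copies of $\Z_2$ is the identity. Applying $\check C$, we see that $M^-\leftarrow M\to M^+$ is equivalent to the diagram of simplicial cochain algebras of the nerves of the three covers.

The same argument applies to $C^*(U_I)$ and $C^*(U_I^\pm)$ in place of $D_I$ and $D_I^\pm$. In this case the maps to the \v Cech complexes are quasi-isomorphisms by Mayer--Vietoris. So $C^*(\La^-)\leftarrow C^*(\Sigma)\to C^*(\La^+)$ is equivalent to the same diagram of nerves. This proves part (2). Note that the resulting equivalence $M^\pm\simeq C^*(\La^\pm)$ uses only the data chosen on $\La^\pm$.

\subsection{Units}
\begin{prop}\label{units}
The categories $\Rep_+(\La)$ and $\Fuk_+(\Sigma)$, and the functor $\pi$, are cohomologically unital.
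\end{prop}

\begin{proof}
We treat both categories at once, and write $M$ for the thin quotient. For $\Rep_+(\La)$, we apply the preceding section to the trivial cylinder. The ring $H^*M$ is unital. Since $M$ vanishes in negative degrees, its unit is represented by a unique cocycle $e$, and $\mfm_2(e,e)=e$. This cocycle projects to the generator over each ball $B_x$, so every well of $\La$, or of $\La^-$ in the case of $\Fuk_+(\Sigma)$, has coefficient $1$ in $e$.

Give thin generators weight $0$, and give $\hat c$ weight $\ell(c)$. Each table occurs in blocks with $N\delta$ arbitrarily small. So by \eqref{energy}, the weight of an output is at least the sum of the weights of the inputs and the lengths of the pure punctures. Weight thus defines a finite filtration of the category. On the associated graded, left and right multiplication by $e\otimes\id$ induce the identity on cohomology in weight $0$. They are the identity in each positive weight, by Lemma \ref{vertical}(d).

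Let $\tilde e$ be a degree $0$ endomorphism of an object, with weight $0$ part $e\otimes\id$. Suppose $\mfm_1\tilde e\neq0$, and let $y$ be its part of lowest weight. This weight is positive. The corresponding part of
\[
\mfm_1\mfm_2(\tilde e,\tilde e)=\mfm_2(\mfm_1\tilde e,\tilde e)+\mfm_2(\tilde e,\mfm_1\tilde e)
\]
is $y+y=0$. So replacing $\tilde e$ by $\mfm_2(\tilde e,\tilde e)$ keeps the weight $0$ part and raises the lowest weight of $\mfm_1\tilde e$. After finitely many steps, $\tilde e$ is a cocycle.

By the filtration, multiplication by $[\tilde e]$ on either side is bijective on all cohomological morphism spaces. Let $1$ and $1'$ be the classes with $[\tilde e]\cdot1=[\tilde e]=1'\cdot[\tilde e]$. Cancelling $[\tilde e]$ shows that $1$ is a left unit and $1'$ is a right unit. Hence $1=1'$ is a unit.

Finally, $\pi(\tilde e)$ is a cocycle whose weight $0$ part is given by the unit of $M^-$, so it can also be cancelled. The equation $[\pi\tilde e]\cdot\pi(1)=[\pi\tilde e]$ then gives $\pi(1)=1$.
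\end{proof}

\subsection{End of the proofs}
\begin{proof}[Proof of Theorem \ref{thm1}(3)]
The category $\Rep_+(\La^+)$ is cohomologically unital by Proposition \ref{units}. In cohomology, $\Fc_+$ is multiplicative and bijective on morphisms. So the preimages of the units are units.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Parts (1) and (2) were proved above. A fibre product along a strict functor which is surjective on morphisms is a homotopy fibre product. This gives \eqref{plus}.

By Section \ref{stab}, the kernel of the right vertical arrow is $\Phi_\Sigma^*\Rep_-(\La^+)$. That arrow is surjective, so its kernel is equivalent to the homotopy fibre of the composite $\Fuk_+(\Sigma)\to\underline M\to\underline{M^+}$. By part (2), the homotopy fibre of $M\to M^+$ is $C^*(\Sigma,\La^+)$. Pasting with the left square gives \eqref{minus}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
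(1) An isomorphism lifts through the full and faithful functor $\Fc_+$, and the unital functor $\pi$ sends the lift to an isomorphism.

(2) The kernel of $\pi$ on morphisms has cohomology $H^*(\Sigma,\La^-)\otimes\Hom(V,V')$, and a non-zero representation exists.

(3) A retraction gives a multiplicative section of $C^*(\Sigma)\to C^*(\La^-)$. By \eqref{plus}, $\pi$ then has a section up to homotopy, which is cohomologically faithful. Compose it with $\Fc_+$.
\end{proof}

\section{Examples}\label{sec:ex}
We write $\End_\pm$ for endomorphism algebras in $\Rep_\pm$.

Let $\Sigma$ be a genus one cobordism from the standard unknot to the trefoil, as in the example of \cite{Le1}, and let $\ep$ be the augmentation of the unknot. Formula \eqref{plus} for the filling disc gives $\End_+(\ep)\simeq\Z_2$, mapping to $C^*(\La^-)$ by the unit. Let $S=\Sigma\cup_{\La^-}D^2$, which is a punctured torus. Then
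\[
\End_+(\ep\circ\Phi_\Sigma)\simeq C^*(S),\qquad\End_-(\ep\circ\Phi_\Sigma)\simeq C^*(S,\partial S).
\]
In cohomology, the second equivalence gives the product computed in \cite{Le1}.

For an example where no filling of $\La^-$ is needed, let $\La^-\subset\R^{2n+1}$ be any connected Legendrian with a representation $(V,\rho)$. Let $L$ be a connected exact filling of a Legendrian placed far from $\La^-$. Joining $\R\times\La^-$ to $L$ by a Lagrangian $1$-handle \cite{DR1,EHK} gives a cobordism $\Sigma$ which is homotopy equivalent, relative to $\La^-$, to the wedge $\La^-\vee L$. Formula \eqref{plus} becomes
\[
\End_+(\rho\circ\Phi_\Sigma)\simeq\End_+(\rho)\times^h_{\End(V)}\big(C^*(L)\otimes\End(V)\big).
\]
In particular, $C^*(L,\mathrm{pt})\otimes\End(V)$ is a retract of this $A_\infty$-algebra. So the cup and Massey products of $L$ appear in $\Rep_+(\La^+)$, whether or not $\La^-$ has an augmentation.

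\begin{thebibliography}{BEHWZ}
\bibitem[BC]{BC} F.~Bourgeois and B.~Chantraine, \emph{Bilinearized Legendrian contact homology and the augmentation category}, J. Symplectic Geom. 12 (2014).
\bibitem[BEHWZ]{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003).
\bibitem[CDGG1]{CDGG} B.~Chantraine, G.~Dimitroglou Rizell, P.~Ghiggini and R.~Golovko, \emph{Floer theory for Lagrangian cobordisms}, J. Differential Geom. 114 (2020); arXiv:1511.09471.
\bibitem[CDGG2]{NC} B.~Chantraine, G.~Dimitroglou Rizell, P.~Ghiggini and R.~Golovko, \emph{Noncommutative augmentation categories}, arXiv:1603.04253.
\bibitem[DR1]{DR1} G.~Dimitroglou Rizell, \emph{Legendrian ambient surgery and Legendrian contact homology}, J. Symplectic Geom. 14 (2016).
\bibitem[DR2]{DR2} G.~Dimitroglou Rizell, \emph{Nontriviality results for the characteristic algebra of a DGA}, Math. Proc. Cambridge Philos. Soc. 162 (2017).
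\bibitem[EES]{EES} T.~Ekholm, J.~Etnyre and J.~Sabloff, \emph{A duality exact sequence for Legendrian contact homology}, Duke Math. J. 150 (2009).
\bibitem[EHK]{EHK} T.~Ekholm, K.~Honda and T.~K\'alm\'an, \emph{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. 18 (2016).
\bibitem[EL]{EL} T.~Ekholm and Y.~Lekili, \emph{Duality between Lagrangian and Legendrian invariants}, Geom. Topol. 27 (2023).
\bibitem[Fl]{Fl} A.~Floer, \emph{Witten's complex and infinite-dimensional Morse theory}, J. Differential Geom. 30 (1989).
\bibitem[GPS]{GPS} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. IH\'ES 131 (2020).
\bibitem[Gr]{Gr} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).
\bibitem[LH]{LH} K.~Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, thesis, Universit\'e Paris 7, 2003.
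\bibitem[Le1]{Le1} N.~Legout, \emph{Product structures in Floer theory for Lagrangian cobordisms}, arXiv:1806.10652.
\bibitem[Le2]{Le2} N.~Legout, \emph{$A_\infty$-category of Lagrangian cobordisms in the symplectization of $P\times\R$}, arXiv:2012.08245.
\bibitem[Li]{Li} W.~Li, \emph{Lagrangian cobordism functor in microlocal sheaf theory I}, arXiv:2108.10914.
\bibitem[Liu]{Liu} H.~Liu, \emph{Augmentation categories in higher dimensions}, arXiv:2508.06822.
\bibitem[Ma]{Ma} M.~Mandell, \emph{Cochain multiplications}, Amer. J. Math. 124 (2002).
\bibitem[NRSSZ]{NRSSZ} L.~Ng, D.~Rutherford, V.~Shende, S.~Sivek and E.~Zaslow, \emph{Augmentations are sheaves}, Geom. Topol. 24 (2020).
\bibitem[Pan]{Pan} Y.~Pan, \emph{The augmentation category map induced by exact Lagrangian cobordisms}, Algebr. Geom. Topol. 17 (2017).
\end{thebibliography}
\end{document}
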